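\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,times,url}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cube}{{\mathcal C}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zd}{{\Z^d}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title[]{Affine synthesis onto $L^p$ by step functions, when $0<p\leq 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen proved that the synthesis operator
$Sc=\sum_{j>0}\sum_{k\in\Zd}c_{j,k}\psi_{j,k}$ of an affine system takes
$\ell^p(\Z_+\times\Zd)$ onto $L^p(\Rd)$, for $0<p\leq 1$, whenever some
multiple of the periodization of $\psi$ lies at distance less than $1$ from
the constant function $1$. We give a one-page proof, with the same hypothesis,
the same matrix dilations and the same bound on the coefficients.

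The coefficients are read off from step functions. The error then becomes a
sum of step functions times periodic functions, and the $L^p$ integral of each
such product factors exactly.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{introduction}

To expand a function in translates and dilates of one generator, one usually
obtains the coefficients by integration. This is impossible in $L^p=L^p(\Rd)$
when $p<1$, since the space carries no nonzero continuous linear functional.
Laugesen \cite{L08} showed that expansions with $p$-summable coefficients
exist nevertheless. This paper gives a short proof of his theorem.

Fix $d\geq 1$ and $p\in(0,1]$. Let $b$ and $a_1,a_2,\ldots$ be invertible real
$d\times d$ matrices with $\|a_j^{-1}\|\to0$ as $j\to\infty$. No relation among
these matrices is assumed. A \emph{synthesizer} $\psi\in L^p$ generates the
affine system and the \emph{synthesis operator}
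\[
\psi_{j,k}(x)=|\det a_j|^{1/p}\psi(a_jx-bk), \qquad
Sc=\sum_{j>0}\sum_{k\in\Zd}c_{j,k}\psi_{j,k}.
\]

Our goal is to solve $Sc=f$ for any given $f\in L^p$, with $c$ controlled in
$\ell^p$. We approximate $f$ by a step function on a fine grid and use the
heights of the steps as coefficients. Theorem~\ref{sample} evaluates the
resulting error in the limit. When that error is a fixed fraction of $f$, less
than the whole, we repeat the procedure on the remainder and sum a geometric
series. This gives Theorem~\ref{surjectivity}, the main result of \cite{L08}.

\subsubsection*{Discussion.}
The original proof constructs a nonlinear analysis operator, proves it is
H\"older continuous in both the signal and the analyzer, and then passes to
the limit with Riemann sums and a Riemann--Lebesgue lemma. None of these
steps is needed here. Their place is taken by the identity \eqref{split} and
the product formula \eqref{product}. Iterated approximation of simple
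functions by an affine system goes back to Filippov and Oswald \cite{FO95}.
Section~\ref{remarks} says what is borrowed from these and other works.

\subsubsection*{Notation.}
Functions and sequences are complex valued, $\|f\|_p^p=\int_\Rd|f|^p\,dx$, and
$\|c\|_{\ell^p}^p$ is the sum of the $p$-th powers of the moduli of the
entries of $c$. Put $\Z_+=\{1,2,\ldots\}$ and $\cube=[0,1)^d$. The
\emph{cells at scale $j$} are the sets
\[
a_j^{-1}b(k+\cube), \qquad k\in\Zd .
\]
They partition $\Rd$, each has volume $|\det b|/|\det a_j|$, and their
diameter tends to $0$ as $j\to\infty$. Let $V_j$ consist of the functions in
$L^p$ that are constant on every cell at scale $j$.

\subsubsection*{Useful facts.}
We rely on two standard facts. The first is that
$|\sum z_m|^p\leq\sum|z_m|^p$, so that $\|\cdot\|_p^p$ is countably
subadditive. Since $\|\psi_{j,k}\|_p=\|\psi\|_p$, it follows for
$c\in\ell^p(\Z_+\times\Zd)$ that the series $Sc$ converges absolutely a.e.\
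and unconditionally in $L^p$, with
\begin{equation}\label{bounded}
\|Sc\|_p\leq\|\psi\|_p\|c\|_{\ell^p}.
\end{equation}
The second is that every $f\in L^p$ satisfies
\begin{equation}\label{density}
\lim_{h\to0}\|f(\cdot-h)-f\|_p=0, \qquad
\lim_{j\to\infty}\,\inf_{g\in V_j}\|g-f\|_p=0 .
\end{equation}
Both limits follow from uniform continuity when $f$ is continuous with compact
support, and they extend to all of $L^p$ because such functions are dense.

\section{\bf Results}
\label{results}

We first approximate at one scale, and then combine scales to get
surjectivity. Define the \emph{periodization} of $\psi$ and the
\emph{synthesis operator at scale $j$} by
\[
P\psi(x)=|\det b|\sum_{k\in\Zd}\psi(x-bk), \qquad
S_js=\sum_{k\in\Zd}s_k\psi_{j,k}.
\]
By \eqref{pieces} below, the series for $P\psi$ converges absolutely a.e.\ and
$P\psi(b\,\cdot)\in L^p(\cube)$. For a step function $g\in V_j$, list its
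values on the cells in the normalized sequence
\[
U_jg=\{|\det b|\,|\det a_j|^{-1/p}g(a_j^{-1}bk)\}_{k\in\Zd}.
\]
From the volume of the cells we get
\begin{equation}\label{coeff}
\|U_jg\|_{\ell^p}^p=|\det b|^{p-1}\|g\|_p^p .
\end{equation}

\begin{theorem}[Quasi-interpolation of step functions]\label{sample}
Let $p\in(0,1]$ and $\psi\in L^p$. If $g_j\in V_j$ and $g_j\to f$ in $L^p$,
then
\[
\lim_{j\to\infty}\|S_jU_jg_j-f\|_p
=\|P\psi(b\,\cdot)-1\|_{L^p(\cube)}\,\|f\|_p .
\]
\end{theorem}

See Section~\ref{sample_proof} for the proof. Notice that it does not matter
how the step functions are chosen.

\begin{theorem}[Synthesis onto $L^p$; Laugesen {\cite[Theorem~4]{L08}}]
\label{surjectivity}
Let $p\in(0,1]$ and $\psi\in L^p$, and let $\lambda\in\C$ be such that
\begin{equation}\label{hyp}
\sigma:=\|\lambda P\psi(b\,\cdot)-1\|_{L^p(\cube)}^p<1 .
\end{equation}

Then for every $f\in L^p$ and $\sigma'\in(\sigma,1)$, the equation $Sc=f$ has
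a solution with
\[
\|c\|_{\ell^p}\leq(1-\sigma')^{-1/p}\,|\lambda|\,|\det b|^{1-1/p}\,\|f\|_p .
\]
In particular, $S:\ell^p(\Z_+\times\Zd)\to L^p$ is surjective and open.
\end{theorem}

The proof occupies Section~\ref{surjectivity_proof}. Together with
\eqref{bounded}, the theorem gives the atomic decomposition
$\|f\|_p\approx\inf\{\|c\|_{\ell^p}:Sc=f\}$.

\begin{quotation}
\noindent{\small\textsc{Examples} (\cite[Lemma~1]{FO95},
\cite[Proposition~5]{L08}). Let $\psi\in L^p\cap L^1$ and
$\eta=P\psi(b\,\cdot)$, so that $\int_\cube\eta=\int_\Rd\psi$.

If this integral equals $1/\zeta$ for some $\zeta\neq0$, then
$t\mapsto\int_\cube|1-t\zeta\eta|$ has derivative $-1$ at $t=0$, by dominated
convergence. Since $\|\cdot\|_{L^p(\cube)}\leq\|\cdot\|_{L^1(\cube)}$,
hypothesis \eqref{hyp} holds with $\lambda=t\zeta$ for small $t>0$.

If the integral is zero, $p<1$, and $\eta\not\equiv0$ is real and bounded
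below, then for small $t>0$ the function $1+t\eta$ is positive and
nonconstant with mean $1$. Strict concavity of the $p$-th power gives
\eqref{hyp} with $\lambda=-t$.}
\end{quotation}

The other central result of \cite{L08}, on nonlinear analysis, is no longer
needed for surjectivity. It can be recovered as a special case of
Theorem~\ref{sample}. Let $\Theta$ be the homeomorphism of $\C$ given by
$\Theta(z)=|z|^{p-1}z$ and $\Theta(0)=0$, and write
$\langle F,G\rangle=\int_\Rd F\overline G\,dx$.

\begin{corollary}[Nonlinear analysis; Laugesen {\cite[Theorem~3]{L08}}]
\label{nonlinear}
Let $p\in(0,1]$ and $\psi,f\in L^p$. Suppose $P|\phi|\in L^\infty$ and
$\int_\Rd\phi\,dx=1$, and put
\[
T_jf=\{|\det b|\,\Theta^{-1}\langle\Theta f,\phi(a_j\cdot-bk)\rangle\}_{k\in\Zd}.
\]
Then $\|S_jT_jf-f\|_p\to\|P\psi(b\,\cdot)-1\|_{L^p(\cube)}\|f\|_p$ as
$j\to\infty$.
\end{corollary}

Appendix~\ref{nonlinear_proof} contains the deduction.

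\section{\bf Remarks on earlier proofs}
\label{remarks}

The only previous proof of Theorem~\ref{surjectivity} that we know of for
$p<1$ is Laugesen's. We keep his plan of approximating at one scale and then
iterating. The sampling operator $U_j$ is also his, and so is the separation
of the error into a periodization term and a remainder (Step~4 in the proof of
\cite[Theorem~3]{L08}).

The difference lies in the functions being sampled. Laugesen samples
continuous functions. The size of the periodization term is then found in the
limit from a Riemann--Lebesgue lemma, and the remainder is handled by Riemann
sums. General $f$ are reached through the operator $T_j$, whose continuity
rests on \cite[Theorem~2 and Lemmas~12--14]{L08}. For a step function, the
size of the periodization term and of the coefficient sequence are known
exactly at every scale. The remainder, once it is grouped by lattice shifts,
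is controlled by continuity of translation. No continuous dependence of the
coefficients on $f$ is required.

Step functions have been used for related purposes before. Filippov and Oswald
\cite{FO95,F98} iterate approximations of simple functions to represent every
$f\in L^p$ by an affine series. As discussed in \cite{L08}, their results
concern isotropic dilations and do not state a bound on the coefficients.
DeVore and Popov \cite{DP88} apply spline quasi-interpolants to piecewise
polynomial approximants in order to treat $p<1$. The iteration in
Section~\ref{surjectivity_proof} is the classical one from the proof of the
open mapping theorem.

When $p\geq1$ and $\psi$ has nonzero integral, surjectivity can be approached
by duality, as in Bruna \cite{B06} for $p=1$ and Terekhin \cite{T09}, or by
averaging over scales, as in Bui and Laugesen \cite{BL06}. Both methods depend
on local convexity, which fails for $p<1$.

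\section{\bf Open problems}
\label{openproblems}

\subsection*{Which synthesizers are surjective?}
Laugesen asks whether \eqref{hyp} can be weakened or dropped. We do not
characterize the surjective synthesizers here, but classical facts show that
some hypothesis is needed. Take $d=1$, $b=1$, $a_j=2^j$ and
$\psi(x)=(x+i)^{-N}$ for an integer $N>1/p$. Each $\psi_{j,k}$ is a boundary
function of the Hardy space $H^p$ of the upper half-plane. Such boundary
functions form a closed subspace of $L^p(\R)$, in which no nonzero element
vanishes on a set of positive measure \cite[Chapter~II]{G81}. Hence the range
of $S$ omits the indicator function of $[0,1]$.

\section{\bf $L^p$ proofs}
\label{proofs}

\subsection{\bf Proof of Theorem~\ref{sample} --- quasi-interpolation of step
functions} \ \label{sample_proof}

Cut $\psi$ into the pieces $w_\ell(u)=|\det b|\,\psi(b(u+\ell))$, where
$u\in\cube$ and $\ell\in\Zd$. Then
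\begin{equation}\label{pieces}
\sum_{\ell}\|w_\ell\|_{L^p(\cube)}^p=|\det b|^{p-1}\|\psi\|_p^p<\infty,
\qquad \sum_{\ell}w_\ell(u)=P\psi(bu),
\end{equation}
and the second series converges absolutely a.e.\ because the first is finite.

Fix $j$, and write each $x\in\Rd$ as $x=a_j^{-1}b(m+u)$ with $m\in\Zd$ and
$u=u(x)\in\cube$. On every cell, the mean value of $|w(u(x))|^p$ is
$\int_\cube|w|^p$. Therefore
\begin{equation}\label{product}
\int_\Rd|g(x)\,w(u(x))|^p\,dx=\|g\|_p^p\,\|w\|_{L^p(\cube)}^p,
\qquad g\in V_j,\quad w\in L^p(\cube).
\end{equation}

The points $a_j^{-1}b(m-\ell)$ and $x-a_j^{-1}b\ell$ lie in the same cell, so
the substitution $k=m-\ell$ gives
\[
S_jU_jg_j(x)=|\det b|\sum_k g_j(a_j^{-1}bk)\,\psi(b(u+m-k))
=\sum_\ell g_j(x-a_j^{-1}b\ell)\,w_\ell(u).
\]
Put $D_{j,\ell}=g_j(\cdot-a_j^{-1}b\ell)-g_j\in V_j$. By \eqref{pieces},
\begin{equation}\label{split}
S_jU_jg_j(x)-g_j(x)=g_j(x)\,[P\psi(bu)-1]+\sum_\ell D_{j,\ell}(x)\,w_\ell(u)
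\qquad\text{a.e.}
\end{equation}
Formula \eqref{product} applies to every term on the right, and so
subadditivity yields
\begin{equation}\label{estimate}
\Big|\,\|S_jU_jg_j-g_j\|_p^p
-\|P\psi(b\,\cdot)-1\|_{L^p(\cube)}^p\|g_j\|_p^p\,\Big|
\leq\sum_\ell\|D_{j,\ell}\|_p^p\,\|w_\ell\|_{L^p(\cube)}^p .
\end{equation}

Now
\[
\|D_{j,\ell}\|_p^p\leq2\|g_j-f\|_p^p+\|f(\cdot-a_j^{-1}b\ell)-f\|_p^p .
\]
This is bounded in $j$ and $\ell$, and for each $\ell$ it tends to $0$ as
$j\to\infty$, by \eqref{density}. Hence the sum in \eqref{estimate} tends to
$0$, by \eqref{pieces} and dominated convergence. Since $g_j\to f$, the
theorem follows. \qed

\subsection{\bf Proof of Theorem~\ref{surjectivity} --- synthesis onto $L^p$}
\ \label{surjectivity_proof}

Let $A=|\lambda|^p|\det b|^{p-1}$. For each $f\in L^p$ and every sufficiently
large $j$, there is a sequence $s\in\ell^p(\Zd)$ with
\begin{equation}\label{onestep}
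\|f-S_js\|_p^p\leq\sigma'\|f\|_p^p, \qquad \|s\|_{\ell^p}^p=A\|f\|_p^p .
\end{equation}
Indeed, if $f=0$ take $s=0$. Otherwise use \eqref{density} to choose
$g_j\in V_j$ converging to $f$, and multiply them by constants tending to $1$
so that $\|g_j\|_p=\|f\|_p$ for large $j$. Then $s=\lambda U_jg_j$ satisfies
the equality by \eqref{coeff}. It satisfies the inequality for large $j$ by
Theorem~\ref{sample} applied to $\lambda\psi$, since $\sigma<\sigma'$.

Starting from $f_0=f$, apply \eqref{onestep} repeatedly to obtain scales
$j_0<j_1<\cdots$, sequences $s^{(n)}$ and remainders
$f_{n+1}=f_n-S_{j_n}s^{(n)}$ with
\[
\|f_n\|_p^p\leq(\sigma')^n\|f\|_p^p, \qquad
\|s^{(n)}\|_{\ell^p}^p=A\|f_n\|_p^p .
\]
Let $c$ equal $s^{(n)}$ at scale $j_n$, and zero at all other scales. Then
\[
\|c\|_{\ell^p}^p\leq\frac{A}{1-\sigma'}\,\|f\|_p^p, \qquad
Sc=\sum_{n\geq0}(f_n-f_{n+1})=f,
\]
as required. The bound shows that $S$ maps each ball about the origin onto a
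neighborhood of the origin, and so the linear map $S$ is open. \qed

\appendix

\section{\bf The nonlinear analysis operator}
\label{nonlinear_proof}

Here we prove Corollary~\ref{nonlinear}, by finding step functions
$g_j\to f$ with $U_jg_j=T_jf$. Note $\phi\in L^1$, since $P|\phi|$ is bounded.
For $F\in L^1$, let $E_jF$ be the step function whose value on the $k$-th cell
at scale $j$ is
\[
|\det a_j|\,\langle F,\phi(a_j\cdot-bk)\rangle
=\int_\Rd F(a_j^{-1}(bk+y))\,\overline{\phi(y)}\,dy .
\]
Summing over the cells gives $\|E_jF\|_1\leq\|P|\phi|\|_\infty\|F\|_1$.

We claim $E_jF\to F$ in $L^1$. By the bound just obtained, we may suppose $F$
is continuous with compact support. Let $F_{j,y}$ take the value
$F(a_j^{-1}(bk+y))$ on the $k$-th cell. Because $\int\phi=1$,
\[
\|E_jF-F\|_1\leq\int_\Rd\|F_{j,y}-F\|_1\,|\phi(y)|\,dy .
\]
For each $y$ the integrand tends to $0$, by uniform continuity. Also
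$\|F_{j,y}\|_1$ is bounded in $j$ and $y$: we have
$|F_{j,y}|\leq\|F\|_\infty$, and $F_{j,y}$ vanishes outside a translate of the
closed $\delta$-neighborhood of $\spt F$, where $\delta$ bounds the diameters
of all cells. Dominated convergence proves the claim.

Put $g_j=\Theta^{-1}(E_j\Theta f)\in V_j$. Then $U_jg_j=T_jf$, since
$\Theta^{-1}(tz)=t^{1/p}\Theta^{-1}(z)$ for $t>0$. The claim says
$\Theta g_j\to\Theta f$ in $L^1$. Hence $\|g_j\|_p\to\|f\|_p$, and every
subsequence has a further subsequence on which $g_j\to f$ a.e. Fatou's lemma,
applied to $|g_j|^p+|f|^p-|g_j-f|^p\geq0$, gives $\|g_j-f\|_p\to0$ along that
further subsequence. Thus the whole sequence $g_j$ converges to $f$ in $L^p$,
and Theorem~\ref{sample} applies. \qed

\begin{thebibliography}{9}

\bibitem{B06}
J. Bruna, \emph{On translation and affine systems spanning $L^1(\R)$},
J. Fourier Anal. Appl. \textbf{12} (2006), 71--82.

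\bibitem{BL06}
H.-Q. Bui and R. S. Laugesen, \emph{Affine synthesis and coefficient norms for
Lebesgue, Hardy and Sobolev spaces}, arXiv:math/0608738.

\bibitem{DP88}
R. A. DeVore and V. A. Popov, \emph{Interpolation of Besov spaces},
Trans. Amer. Math. Soc. \textbf{305} (1988), 397--414.

\bibitem{F98}
V. I. Filippov, \emph{On the completeness and other properties of some
function systems in $L_p$, $0<p<\infty$},
J. Approx. Theory \textbf{94} (1998), 42--53.

\bibitem{FO95}
V. I. Filippov and P. Oswald, \emph{Representation in $L_p$ by series of
translates and dilates of one function},
J. Approx. Theory \textbf{82} (1995), 15--29.

\bibitem{G81}
J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York,
1981.

\bibitem{L08}
R. S. Laugesen, \emph{Affine synthesis onto $L^p$ when $0<p\leq1$},
J. Fourier Anal. Appl. \textbf{14} (2008), 235--266. Statements are cited by
their numbers in arXiv:math/0703313.

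\bibitem{T09}
P. A. Terekhin, \emph{Banach frames in the affine synthesis problem},
Sb. Math. \textbf{200} (2009), 1383--1402.

\end{thebibliography}

\end{document}
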